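# Analytic forms for saddle-nodes of arbitrary multiplicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every saddle-node foliation of $(\mathbb C^2,0)$ is defined, in suitable analytic coordinates, by $x^{k+1}\partial_x+y\partial_y+xf(y)\partial_y$. This was known for $k=1$. We also establish the form announced by Brjuno and Elizarov for saddle-nodes, for every slope and every $k$, without any non-resonance condition. The central manifold is allowed to diverge. A gluing argument gives a form with $k$ functions for real saddle-nodes and for unfoldings.

## Introduction

Let $\mathcal F$ be a germ of *saddle-node* foliation at the origin of $\mathbb C^2$: it is defined by a vector field with an isolated singularity and exactly one non-zero eigenvalue. By Dulac's theorem, $\mathcal F$ is formally equivalent to
$$x^{k+1}\partial_x+(1+\mu x^k)y\partial_y$$
for a unique pair $(k,\mu)\in\mathbb N^*\times\mathbb C$. The equivalence usually diverges, and so does the formal central manifold.

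**Problem.** Find a small explicit family of convergent vector fields that meets every analytic class.

We first recall the classification. Call $X=x^{k+1}\partial_x+F\partial_y$ *prepared* if $F(0,0)=0$ and its formal central manifold $y=\hat y(x)$ satisfies $\partial_yF(x,\hat y)=1+\mu x^k+O(x^{k+1})$. Every saddle-node has a prepared form. Put $z=-1/(kx^k)$, and regard $x$ as a function on the Riemann surface of $\log z$. Let $\mathcal S_l$ be the sector $l\pi-\frac\pi4<\arg z<(l+1)\pi+\frac\pi4$, with $|z|$ large.

**Theorem** (Hukuhara–Kimura–Matuda [HKM], Martinet–Ramis [MR]). *A prepared vector field has on $\mathcal S_l\times(\mathbb C,0)$ a canonical first integral $H_l=\psi_l\,e^{-z}x^{-\mu}$. Here $\psi_l=(y-y_l(x))(1+o(1))$ as $(x,y)\to0$, and $y_l$ is asymptotic to $\hat y$. On overlaps, $H_l=\varphi_l(H_{l-1})$, where $\varphi_l$ is a germ tangent to the identity for $l$ even and a translation for $l$ odd. Two prepared vector fields with the same $k,\mu,\varphi_0,\dots,\varphi_{2k-1}$ are analytically conjugate.*

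For $k=1$, Loray [Lo1] obtained the form $x^2\partial_x+y\partial_y+xf(y)\partial_y$, after Écalle [Ec1] had treated $\mu=0$. For arbitrary $k$, Schäfke and Teyssier [ST] found unique forms depending on $k$ functions, assuming that the central manifold converges. Rousseau and Teyssier [RT2] extended these to unfoldings under the same assumption.

Without that assumption, the preparation theorem of [Lo2] gives a form of Liénard type with two functions. Écalle's spherical synthesis [Ec2] selects representatives but gives no explicit family; see the survey in [Te], which treats resonant saddles.

We show that Loray's form holds for every $k$. There are $k$ functional invariants, but one function is still enough.

**Theorem 1.** *Let $\mathcal F$ be a saddle-node with arbitrary formal invariants $(k,\mu)$. There are analytic coordinates in which $\mathcal F$ is defined by*
$$x^{k+1}\partial_x+y\partial_y+xf(y)\partial_y,\qquad f\in\mathbb C\{y\}.\tag{1}$$
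*For any given $N$, one can require $f(y)=-1+\frac\mu ky^k+O(y^N)$.*

In 1983, Brjuno [Br] and Elizarov announced forms whose monomials lie in a strip of prescribed slope. No proof followed (see [Lo1, Te]). The next result settles the question for saddle-nodes.

**Theorem 2.** *Let $\mathcal F$ be a saddle-node with formal invariants $(k,\mu)$. Let $\sigma\ge0$ be real and $N\in\mathbb N$. Let $I$ be a half-open interval of length $k$, contained in $[0,\infty)$ if $\sigma=0$. There are analytic coordinates in which $\mathcal F$ is defined by a convergent vector field*
$$x^{k+1}\partial_x+\Big(y-x+\mu x^ky+\sum_{a-\sigma b\in I,\ b\ge N}c_{a,b}\,x^ay^b\Big)\partial_y.\tag{2}$$
*If $\sigma$ is irrational, $I$ may be any bounded interval of positive length.*

The announcement, as recorded at the end of the arXiv version of [Lo1], is the case $k=1$, $\sigma=1/s$, $I=[2-\sigma,3-\sigma)$. It carries a non-resonance condition, which Theorem 2 removes. Since $N$ is arbitrary, these forms are far from unique.

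**Corollary 3.** *Unless $\mathcal F$ is equivalent to the field (2) with all $c_{a,b}=0$, it has infinitely many forms (2) with pairwise distinct supports.*

Our last result covers the real case and bifurcations, at the price of $k$ functions.

**Theorem 4.** *Let $X_t=P_t(x)\partial_x+F_t(x,y)\partial_y$ be a germ of real (resp. complex) analytic family with $d\geq0$ parameters. Assume that $P_t$ is a monic polynomial of degree $k+1$, that $P_0=x^{k+1}$, and that $F_0(0,0)=0\neq\partial_yF_0(0,0)$. Then a real (resp. complex) analytic change $y\mapsto\phi(x,y,t)$ brings the family to*
$$P_t(x)\partial_x+\Big(\lambda(t)y+\sum_{j=1}^kx^jf_j(y,t)\Big)\partial_y.$$

Generic unfoldings are orbitally equivalent to families $X_t$ of this kind [RT1]. Unlike [RT2], we assume no invariant curve through the singular points.

Theorem 4 is proved by Loray's gluing method. Theorems 1 and 2 need a different argument. We work near $|z|=T$, with $T$ large, where the rescaled invariants are exponentially close to trivial. The term $-x$ moves the central manifold off $\{y=0\}$, so that $x^\sigma y$ has critical points along the leaves. Near these points, the derivative of the modular map is close to a universal transform of Abel type. We invert it approximately and iterate on shrinking domains, in the manner of Kolmogorov and Moser.

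Expressing this derivative by integrals along leaves goes back to Elizarov [El] and underlies [ST]. A large parameter is also used, as a twist, in [Ec2, Te].

## 1. Proof of Theorems 1 and 2

### 1.1. Setting

We look for a series $G$ supported in $\Sigma=\{(a,b)\in\mathbb N^2: a-\sigma b\in I\}$ such that
$$X_G=x^{k+1}\partial_x+\big(y-x+x^{k+1}R(y/x)+G\big)\partial_y$$
has the same invariants as a fixed prepared form of $\mathcal F$. For Theorem 1, take $R(v)=\mu v^k/k$, $\sigma=0$ and $I=\{1\}$. For Theorem 2, take $R(v)=\mu v$. In both cases $X_G$ is prepared when $G$ has high order.

Let $T$ be large. Constants $C$ and the symbols $O$, $o$ depend only on $\mathcal F,R,\Sigma$, and refer to $T\to\infty$. Put
$$p=\frac{\sigma+1}k,\qquad\kappa=1-\frac{\mu-1}k.$$
To an exponent $(a,b)$ we attach
$$\theta=a-\sigma b,\qquad\lambda=pb/T,\qquad n=a+b-k-1.$$
We use two arithmetic facts.

* **(A)** If $\sigma$ is rational, fix $q>0$ with $q,\sigma q\in2k\mathbb Z$. Each class of $n$ modulo $k$ occurs on a progression $(a_0+j\sigma q,\ b_0+jq)_{j\ge0}\subset\Sigma$. Along it, $\theta$ and $n\bmod 2k$ are constant.
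* **(B)** In Theorem 1, and also when $\sigma$ is irrational (by Kronecker's theorem), each class of $n$ modulo $2k$ occurs in $\Sigma$ with bounded gaps in $b$.

### 1.2. Charts

In the variable $v=y/x$, the leaves satisfy
$$\frac{dv}{dz}=v-1-\frac{R(v)-v}{kz}+\frac Gx.$$
Let $v^*=1+c_1/z+c_2/z^2$ be the truncated formal solution for $G=0$, and put $c_0=c_1/p$. For $0\le l<2k$, put $\varepsilon=(-1)^l$, $z_l=Te^{i\pi l}$ and $x_l=x(z_l)$. The $l$-th chart has coordinates
$$\tau=\tau_1+i\tau_2=z-z_l+\kappa\log(z/z_l),\qquad w=\frac zp(v-v^*).$$
We only consider regions where $w$ is bounded and $\varepsilon\tau_1$ is bounded below. There the equation reads
$$\frac{dw}{d\tau}=w+\mathcal R+\check G,\qquad\mathcal R=O(z^{-2}),\qquad\check G=\frac{zG}{px(1+\kappa/z)},\tag{3}$$
where $\mathcal R$ is holomorphic and depends only on the parity of $l$. Set $\xi=\log(x/x_l)$ and
$$u=\frac Tp\log\frac{x^\sigma y}{x_l^{\sigma+1}}-1-c_0=-T\log\frac z{z_l}+\frac Tp\log v-1-c_0.$$
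The first derivatives of $u$ in $(\tau,w)$ are bounded. For bounded $\tau_1$, expanding the logarithms gives
$$u=\varepsilon(w+c_0-\tau_1)-1-c_0-T\log\Big(1+\frac{i\varepsilon\tau_2}T\Big)+O\Big(\min\Big(1,\frac{1+|\tau_2|}T\Big)\Big).\tag{4}$$
Put $\ell=2|c_0|+4$. Then $\operatorname{Re}u\le-1$ whenever $\varepsilon\tau_1\ge\ell-1$ and $|w|\le2$.

We normalize the monomials by
$$M_{a,b}=\frac{px_0}T\,e^{-(1+c_0)\lambda}\Big(\frac x{x_0}\Big)^a\Big(\frac y{x_0}\Big)^b.$$
In the $l$-th chart,
$$\check M_{a,b}=\frac{e^{-i\pi ln/k}\,e^{(\theta-k-1)\xi+\lambda u}}{1+\kappa/z}.\tag{5}$$
From now on, all series have the form $G=\sum c_{a,b}M_{a,b}$, with $(a,b)\in\Sigma$ and $\lambda\ge1/2$. In particular $b\ge N$ for large $T$. Put
$$\|G\|_r=\sum|c_{a,b}|e^{r\lambda}.$$
A series of finite norm converges near the origin. For $-2\le r\le0$, formulas (4) and (5) give
$$|\check G|\le C\|G\|_r\,m(\tau)\quad\text{where }\operatorname{Re}u\le r,\qquad m(\tau)=(1+\tau_2^2/T^2)^{-T/8}.\tag{6}$$
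Note that $\int m\,d\tau_2=O(\sqrt T)$.

### 1.3. The invariants

Assume $\|G\|_{-1/2}\le T^{-2}$. On the line $\varepsilon\tau_1=\ell$, the function $\mathcal R+\check G$ and its $w$-derivative have $L^1$ norm $O(1/T)$. So for $|\zeta|\le e^{-\varepsilon\ell}$, equation (3) has a unique solution along this line with $we^{-\tau}\to\zeta$ as $\tau_2\to-\infty$. It satisfies $we^{-\tau}=\zeta+O(1/T)$.

Let $\Phi_l(\zeta)$ be the limit of $we^{-\tau}$ as $\tau_2\to+\infty$. It is holomorphic in $(\zeta,G)$. By variation of constants, its derivative in a direction $\Delta$ is
$$\int\check\Delta\,J\,e^{-\tau}d\tau,\qquad J=\exp\int_\tau^{+i\infty}\partial_w(\mathcal R+\check G)=1+O(1/T).\tag{7}$$

**Lemma 5.** *We have $\Phi_l(\zeta)=\gamma_l\,\varphi_l^{\varepsilon}(\zeta/\gamma_l)$. Here $\varphi_l$ is the invariant of $X_G$, $\varphi_l^{-1}$ is its inverse map, and $\gamma_l$ is $z_l^\kappa e^{z_l}$ times a non-zero constant independent of $T$ and $G$.*

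*Proof.* Consider a strip $\ell\le\varepsilon\tau_1\le\ell'$ on which $|\zeta e^\tau|\le1$. The equation
$$w=\zeta e^\tau+\int_{\tau-i\infty}^\tau e^{\tau-\tau'}(\mathcal R+\check G)\,d\tau'$$
has a holomorphic solution there, by contraction. Hence, for small $\zeta$, we may push the line into the domain of $H_{l-1}$ and $H_l$ without changing $\Phi_l$.

The formal central manifold is $v=v^*+O(z^{-3})$. So at each end of the line, the relevant function $\psi$ equals $px\,(w+o(1))/z$. Since $x^{1-\mu}/z$ is a constant multiple of $z^{-\kappa}$, the limit of $we^{-\tau}$ is $\gamma_lH$. The line runs from $\mathcal S_{l-1}$ to $\mathcal S_l$ when $l$ is even, and the other way when $l$ is odd. ∎

We treat $2k$ coefficients separately. Define $\Lambda(G)\in\mathbb C^{2k}$ by $\Lambda_l=\Phi_l(0)$ for $l$ odd and $\Lambda_l=\Phi_l''(0)/2$ for $l$ even. Let $\mathcal L$ be the derivative of $\Lambda$ at $G=0$. The next lemma is proved in Section 3.

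**Lemma 6.** *For large $T$:*

1. *$\mathcal L$ has a linear right inverse $Q$, with polynomial values, such that $\|Q\eta\|_0\le T^{C_0}|\eta|$ for some constant $C_0$;*
2. *if $\Delta$ involves only monomials with $\lambda\ge3/2$, then $|\mathcal L\Delta|\le e^{-T/10}\|\Delta\|_{-1/2}$.*

### 1.4. Paths through the critical points

Let $l$ be even. To avoid a fixed loss of domain at each step, we continue $\Phi_l$ along paths that pass exactly through the critical points of $u$ on the leaves.

Call $(G,r,\tilde G)$ *admissible* if the following conditions hold:

* $-1/4\le r\le0$ and $\|G\|_r\le T^{-2}$;
* in each even chart, $\tilde G$ is a smooth function on $\{|\tau_1|\le\ell+3,\ |w|\le3\}$ which equals $\check G$ where $\operatorname{Re}u<r$;
* the derivatives of $\tilde G$ of order $0$ to $3$ are bounded by $T^{-2}m$.

**Lemma 7.** *Let $(G,r,\tilde G)$ be admissible and let $-\ell-1\le\operatorname{Re}\omega\le1$. There is a path $(\tau(s),w(s))_{s\in\mathbb R}$ along which $dw=(w+\mathcal R+\tilde G)d\tau$, with $we^{-\tau}\to e^\omega$ as $s\to-\infty$, such that*
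$$\tau=is-\omega+O(1/T),\qquad w=e^{is}+O(1/T),\qquad\frac{du}{ds}=\frac Tz(e^{is}-1)\frac{d\tau}{ds}.\tag{8}$$
*The two estimates hold in $C^1$ with respect to $(s,\omega)$. Adding $2\pi i$ to $\omega$ only shifts the parameter by $2\pi$. Changing $\tilde G$ by at most $\delta m$ in $C^3$ moves the path by $O(\delta\sqrt T)$.*

*Proof.* Put
$$W=1+\frac zT\big(u_\tau+(w+\mathcal R+\tilde G)u_w\big).$$
Then $W=w+O(1/T)$ in $C^3$. By the implicit function theorem, the equation $W(\tau,e^{\varpi+\tau})=e^{is}$ defines $\tau=is-\varpi+O(1/T)$ as a function of $(s,\varpi)$, with the estimate holding in $C^3$. This function is invariant under $(s,\varpi)\mapsto(s+2\pi,\varpi+2\pi i)$.

For $w=e^{\varpi+\tau}$, the differential condition reads $d\varpi=w^{-1}(\mathcal R+\tilde G)d\tau$. Solving for $d\varpi/ds$ gives an ordinary differential equation whose right side is $O(|z|^{-2}+T^{-2}m)$ in $C^2$. This bound has integral $O(1/T)$. Take the solution with $\varpi(-\infty)=\omega$. The estimates follow from Gronwall's inequality, and the formula for $du/ds$ follows from $W=e^{is}$. ∎

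Write $u_c(\omega)$ for the value of $u$ at $s=0$, and put $V(\omega)=\max_s\operatorname{Re}u(s)$. The function $V$ is $2\pi i$-periodic. The *central part* of a path is the part where $|\tau_2|\le T^{2/3}$.

On the central part, (8) gives $du/ds=i(e^{is}-1)(1+O(T^{-1/3}))$. For bounded $\omega$, and with $\rho(s)=\min(s^2,|s|)$, it follows that
$$u(s)=u_c(\omega)+e^{is}-1-is+O(T^{-1/3})\rho(s).\tag{9}$$
Integrating instead from the nearest point of $2\pi\mathbb Z$, and using (4), we get on the central part
$$\operatorname{Re}u(s)\le V(\omega)-\operatorname{dist}(s,2\pi\mathbb Z)^2/C,\qquad\operatorname{Im}u(s)=-\tau_2+O(1).\tag{10}$$

By (4) and (8), $V=\operatorname{Re}\omega+O(1/T)$, and the maximum is attained where $|\tau_2|\le C$ and $s\in2\pi\mathbb Z$. Also $u_c(\omega)=\omega+O(1/T)$ in $C^1$ on bounded sets. So $V$ is locally the maximum of finitely many functions $\operatorname{Re}u_c(\omega+2\pi ij)$, and $V-\operatorname{Re}\omega$ is $O(1/T)$-Lipschitz. The periodic domain
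$$D_l=\{V<r\}\cup\{\operatorname{Re}\omega<-\ell\}$$
is therefore the region to the left of a Lipschitz graph. Put $d(\omega)=r-V(\omega)$.

When $V(\omega)<r$, the path stays where $\tilde G=\check G$, so it lies in a leaf of $X_G$. Transport along it is unchanged by small deformations of the path, and hence is holomorphic in $\omega$. For $\operatorname{Re}\omega\le-\ell$, the path is close to one of the lines in the proof of Lemma 5. Thus $\Phi_l(e^\omega)$ extends holomorphically to $D_l$.

Let $P_l\Delta$ be the derivative of $e^{-\omega}\Phi_l(e^\omega)$ in the direction $\Delta$. By (7) and (8),
$$P_l\Delta(\omega)=i\int_{\mathbb R}\check\Delta(\tau(s),w(s))\,e^{-is}\,(1+O(1/T))\,ds.\tag{11}$$
By Lemma 5, $P_l\Delta$ is a periodic holomorphic function on $D_l$ with an expansion $f=\sum_{j\ge1}f_je^{j\omega}$ near $\operatorname{Re}\omega=-\infty$. For such functions, put
$$|f|_l=\sup\{d^{1/2}|f(\omega)|:\omega\in D_l,\ \operatorname{Re}\omega\ge-\ell-1\},\qquad f^\sharp=f-f_1e^\omega.$$
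Cauchy's inequality gives $|f^\sharp|_l\le C|f|_l$. The following lemma, also proved in Section 3, is the main step.

**Lemma 8.** *For each admissible triple and each even $l_0$, there is a linear operator $S_{l_0}$ with the following properties. It is defined on the functions $f=f^\sharp$ on $D_{l_0}$ of finite norm, and its values involve only monomials with $\lambda\ge3/2$. For $0<\delta\le1$ and all even $l$,*
$$\|S_{l_0}f\|_{r-\delta}\le C\delta^{-2}|f|_{l_0},\qquad|P_lS_{l_0}f-\delta_{l,l_0}f|_l\le o(1)\,|f|_{l_0},$$
*uniformly in the triple.*

### 1.5. The iteration

Let $\Phi_l^{\mathcal F}$ and $\Lambda^{\mathcal F}$ be the invariants of $\mathcal F$, rescaled as in Lemma 5. For an admissible triple, put
$$\eta=\Lambda^{\mathcal F}-\Lambda(G),\qquad f^l(\omega)=e^{-\omega}(\Phi^{\mathcal F}_l-\Phi_l)(e^\omega)\quad(l\text{ even}),$$
and measure the error by
$$\mathcal E=T^{C_0+1}|\eta|+\max_l|(f^l)^\sharp|_l.$$
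Set $E_j=2^{-j}e^{-0.9T}$ and $\delta_j=E_j^{1/20}$. We construct admissible triples $(G_j,r_j,\tilde G_j)$ with errors $\mathcal E_j\le E_j$.

Start from $(0,0,0)$. The unscaled invariants of $\mathcal F$ and $X_0$ do not depend on $T$. By Lemma 5, their rescaled versions are $\zeta+O(T^Ce^{-T})$ on $|\zeta|\le e^2$. Hence $\mathcal E_0\le E_0$.

Given the $j$-th triple, let
$$\Delta_j=Q\eta+\sum_{l\text{ even}}S_l(f^l)^\sharp.$$
Then $\|\Delta_j\|_{r_j-\delta_j}\le C\delta_j^{-2}E_j$ and $\|\Delta_j\|_{-1/2}\le CE_j$. Fix a smooth function $\chi_0$ equal to $1$ on $(-\infty,-3]$ and to $0$ on $[-2,\infty)$. Define
$$G_{j+1}=G_j+\Delta_j,\qquad r_{j+1}=r_j-5\delta_j,\qquad\tilde G_{j+1}=\tilde G_j+\chi_0\Big(\frac{\operatorname{Re}u-r_j}{\delta_j}\Big)\check\Delta_j.$$
By (6) and Cauchy's inequalities, the last term is $O(E_j^{3/4}m)$ in $C^3$. Summing over the steps shows that the new triple is admissible. Lemma 7 gives $|V_{j+1}-V_j|\le\delta_j$. So the new domains lie in $\{V_j<r_j-4\delta_j\}\cup\{\operatorname{Re}\omega<-\ell\}$, and $d_{j+1}\le d_j$.

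*Quadratic terms.* Suppose $V_j(\omega)<r_j-4\delta_j$. Solve (3) for $G_j+t\Delta_j$ along the old $\tau$-path, for complex $|t|\le t_*=\delta_j^3/(TE_j)$. The solution moves by $o(\delta_j)$, so it stays in $\operatorname{Re}u<r_j-2\delta_j$. Its terminal value is bounded and holomorphic in $t$. At $t=1$, it therefore differs from its linear approximation by $O(t_*^{-2})\le E_j^{3/2}$. By analytic continuation in $\omega$, this value is the new $\Phi_l(e^\omega)$. The same argument on the lines $\varepsilon\tau_1=\ell$ applies to $\Lambda$.

*Linear terms.* By Cauchy's inequalities, the derivative of $\Lambda$ at $G_j$ differs from $\mathcal L$ by $O(T^4E_0)$, for the norm $\|\cdot\|_{-1/2}$. Lemma 6 then shows that the new $\eta$ is $O(e^{-T/10}E_j)$. By (6) and (11),
$$|P_lQ\eta|_l\le CT^{C_0+1/2}|\eta|=o(E_j).$$
Together with Lemma 8, this shows that the new $(f^l)^\sharp$ have norm $o(E_j)$.

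Thus $\mathcal E_{j+1}\le E_j/2$ when $T$ is large, uniformly in $j$. The series $G=\sum\Delta_j$ converges for $\|\cdot\|_{-1/2}$. By continuity and Lemma 5, $X_G$ has the invariants of $\mathcal F$. Theorems 1 and 2 follow from the classification theorem. ∎

For Corollary 3, start from any form (2) of $\mathcal F$ and apply Theorem 2 again, with $N$ larger than the least $b$ in its support.

## 2. Proof of Theorem 4

Following [Lo1], we glue along a curve transverse to the foliation. Here the gluing preserves $x$, and the curve has contact of order $k$ at the origin.

After translating $y$ by a polynomial in $x$, we may assume that $F_0(x,0)$ vanishes to order exactly $k$. Choose $\varrho$ so small that it has no other zero in $|x|\le2\varrho$. Over $\{|x|>\varrho\}\cup\{\infty\}$, consider
$$Y_t=P_t(x)\partial_x+x^k\partial_y.$$
The vector field $x^{-k}Y_t$ is holomorphic at $x=\infty$.

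Both $X_t$ and $Y_t$ are transverse to the annulus $\{\varrho<|x|<2\varrho,\ y=0\}$. Matching their flows from the points of this annulus defines a conjugacy on a neighbourhood of it. This conjugacy preserves $t$, and it preserves $x$ because the two fields have the same $x$-component. Its $y$-derivative along the annulus is $x^k/F_t(x,0)$, which has winding number zero.

Gluing produces a germ of manifold along a rational curve $L=\{y=0,\ t=0\}$ with trivial normal bundle $\mathcal N$. Kodaira's theorem [Ko] states that, when $H^1(L,\mathcal N)=0$, the curve $L$ belongs to a smooth family of compact submanifolds whose tangent space is identified with $H^0(L,\mathcal N)$. Since $\mathcal N$ is trivial, these curves foliate a neighbourhood of $L$. Each is a section of $x$, and $t$ is constant on it.

Let $\tilde y$ be the function that is constant on these curves and equals $y$ on $\{x=0\}$. Then $X_t\tilde y$ is holomorphic for finite $x$, with a pole of order at most $k$ at infinity. So it is a polynomial of degree at most $k$ in $x$. Its constant term defines a vector field in $\tilde y$ with a simple zero, which we linearize analytically in $t$. In the real case, every step commutes with complex conjugation. ∎

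## 3. Proofs of the correction lemmas

### 3.1. Proof of Lemma 6

*Part 2.* Use primes for the objects built at the scale $T'=3T/2$. Lemma 5 gives $|\mathcal L\Delta|\le Ce^{T/2}|\mathcal L'\Delta|$. Since $(a+b)/k=\lambda T+O(1)$, we have $|M_{a,b}/M'_{a,b}|\le C\,(C(2/3)^T)^\lambda$. If $\lambda\ge3/2$, then $\lambda'\ge1$, so (6) and (7) give $|\mathcal L'M'_{a,b}|\le C\sqrt T$. As $\frac32\log\frac32>0.6$, we obtain $|\mathcal LM_{a,b}|\le e^{-T/10}e^{-\lambda/2}$.

*Part 1.* Take $\lambda=1+O(1/T)$. On the line $\varepsilon\tau_1=\ell$, put $\tau_2=s\sqrt T$. For fixed $s$, (4) gives
$$\lambda u=\varepsilon(w+c_0-\tau)-1-c_0-s^2/2+o(1),\qquad w=\zeta e^\tau+O(1/T).$$
Insert this in (5) and (7). Take the coefficient of $\zeta^2$ for $l$ even, and set $\zeta=0$ for $l$ odd. Dominated convergence yields
$$(\mathcal LM_{a,b})_l=\sqrt T\,e^{-i\pi ln/k}(C_\varepsilon+o(1)),\qquad C_{\pm}\ne0.\tag{12}$$

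In the situation (B), choose $2k$ such monomials, one in each class of $n$ modulo $2k$. After rescaling the rows, the matrix (12) tends to an invertible Vandermonde matrix. This gives $Q$.

There remains the case where $R(v)=\mu v$ and $\sigma$ is rational. In each of the $k$ progressions of (A), choose two consecutive terms, with exponents $b$ and $b+q$, such that $\lambda=1+O(1/T)$. Passing from $l$ to $l+2$ multiplies $(\mathcal LM_{a,b})_l$ exactly by $e^{-2\pi in/k}$. A discrete Fourier transform therefore splits the matrix into $2\times2$ blocks, with entries of size $\sqrt T$ by (12). We need a lower bound $T^{-C}$ for their determinants.

The unperturbed equation is now linear: $v'=(1+\frac{\kappa-1}z)v-1$. Let $v_0$ be its sectorial central manifold, and put $U=z^{-p}v_0$ and $\nu=(\theta-1)/k$. Up to factors that depend only on the row or only on the column, the entries for $l=1$ and $l=0$ are, respectively,
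$$A_b=\int U^bz^{1-\kappa-\nu}e^{-z}dz,\qquad B_b=\binom b2\int U^{b-2}z^{\kappa-1-\nu-2p}e^zdz.$$
It suffices to show that $|A_{b+q}B_b/(A_bB_{b+q})-1|\ge b^{-C}$ for large $b$.

Up to a relative error $O(b^{-\infty})$, only the parts $|\tau_2|\le T^{2/3}$ of the lines contribute. Use $Z=U^{-1/p}=z+O(1)$ as the variable. In $B_b$, integrate by parts twice with respect to $U$. In $A_b$, replace $Z$ by $-Z$; this produces a factor $e^{-i\pi pb}$, which is constant along the progression. The two integrals become
$$\int Z^{-pb}e^Z\phi_A(Z)\,dZ\qquad\text{and}\qquad\int Z^{-pb}e^Z\phi_B(Z)\,dZ.$$
Here $\phi_A$ and $\phi_B$ are, respectively, $Z^{1-\kappa-\nu}$ and $Z^{1+\kappa-\nu}$ times asymptotic series in $1/Z$ with non-zero constant terms.

Apply Hankel's formula for $1/\Gamma$ term by term. It gives a full asymptotic expansion
$$A_b/B_b\sim b^{-2\kappa}(\alpha_0+\alpha_1/b+\cdots),\qquad\alpha_0\ne0.$$
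The required bound follows unless this expansion is a constant. That happens only if $\kappa=0$ and the expansion of $\phi_A/\phi_B$ is a constant.

If $\kappa=0$, then $v_0=1+1/z$ exactly. So $z(Z)$ is algebraic, and $\phi_A/\phi_B$ is $e^{-z(Z)-z(-Z)}$ times an algebraic function. Its expansion at infinity converges. If it were constant, then $z(Z)+z(-Z)$ would be a constant $c$, because the exponential of a non-constant algebraic function is transcendental. The involution $z\mapsto c-z$ would then preserve
$$\frac{dZ}Z=\Big(\frac{1+1/p}z-\frac{1/p}{z+1}\Big)dz.$$
The two residues differ, so the involution would fix both $0$ and $-1$. This is impossible. ∎

### 3.2. Proof of Lemma 8

Assume $|f|_{l_0}=1$. We first construct a function $g(u)$ that produces the variation $f$, and then convert it into a series supported in $\Sigma$.

**Step 1: the model.** Let $\chi$ be smooth, equal to $0$ on $(-\infty,3/2]$ and to $1$ on $[2,\infty)$. Put
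$$h(\lambda)=\frac{\chi(\lambda)\,\Gamma(\lambda+2)\,e^\lambda}{2\pi i\,\lambda^{\lambda}},\qquad\Psi(u)=\int_0^\infty h(\lambda)e^{\lambda u}d\lambda,$$
$$K(\omega)=\sum_{j\ge2}je^{j\omega}=\frac{e^\omega}{(1-e^\omega)^2}-e^\omega.$$
Stirling's formula gives $h^{(j)}(\lambda)=O(\lambda^{3/2-j})$ for each $j$. Splitting the integral smoothly at $\lambda=1/|u|$ and integrating by parts, we get
$$|\Psi(u)|\le C|u|^{-5/2},\qquad|\Psi'(u)|\le C|u|^{-7/2}\qquad(\operatorname{Re}u<0).\tag{13}$$
Poisson summation gives $\sum_j\Psi(u-2\pi ij)=\sum_jh(j)e^{ju}$. Moreover
$$\int_0^{2\pi}\exp\big(je^{is}-i(j+1)s\big)\,ds=\frac{2\pi j^{j+1}}{(j+1)!}.$$
Folding the real line onto $[0,2\pi]$, we obtain
$$i\int_{\mathbb R}\Psi(\omega+e^{is}-1-is)\,e^{-is}ds=K(\omega)\qquad(\operatorname{Re}\omega<0).\tag{14}$$

**Step 2: the function $g$.** Work in the chart $l_0$. Each point of $\partial D_{l_0}$ has a translate $\omega_*$ under $2\pi i\mathbb Z$, in a fixed bounded set, such that $\operatorname{Re}u_c(\omega_*)=r$. Choose a measurable fundamental set $\mathcal B\subset\partial D_{l_0}$ made of such points, oriented upwards. On $\mathcal B\times\mathbb R_+$, consider the measure
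$$d\mathfrak n=\frac1{i\pi}f(\omega_*-t)\,d\omega_*\,dt.$$
The definition of the norm and Schwarz's lemma give $|d\mathfrak n|\le Ct^{-1/2}e^{-t/2}|d\omega_*|\,dt$. We have
$$f(\omega)=\int K(\omega-\omega_*-t)\,d\mathfrak n\qquad(\omega\in D_{l_0}).\tag{15}$$
Indeed, for $\operatorname{Re}\omega\ll0$ the right side is $2\int_0^\infty\sum_{j\ge2}jf_je^{j(\omega-2t)}dt=f(\omega)$, and both sides are holomorphic on $D_{l_0}$.

For $\operatorname{Re}u<r$, define
$$g(u)=\int\Psi\big(u-u_c(\omega_*)-t\big)\,d\mathfrak n=\int_{3/2}^\infty\hat g(\lambda)e^{\lambda u}d\lambda.$$
The bounds on $h$ and $\Psi$, and the fact that $u_c$ is bi-Lipschitz, give
$$|\hat g(\lambda)|\le C\lambda e^{-r\lambda},\qquad|g(u)|\le C\Big(1+\frac1{r-\operatorname{Re}u}\Big)(1+|u|)^{-5/2}.\tag{16}$$

Now take the path of a point $\omega\in D_l$, in any even chart, and write $\int_c$ for integration over its central part. By (10), the integral of $1+(r-\operatorname{Re}u)^{-1}$ over an interval of length $2\pi$ is at most $Cd^{-1/2}$. So (10) and (16) give, for real $\vartheta$,
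$$\int_c|g(u(s)+i\vartheta)|\,ds\le\begin{cases}Cd^{-1/2}&\text{always},\\ Cd^{-1/2}\,T^{2/3}|\vartheta|^{-5/2}&\text{if }|\vartheta|\ge3T^{2/3}.\end{cases}\tag{17}$$

**Step 3: $g$ produces $f$.** We claim that, in the chart $l_0$,
$$i\int_cg(u(s))\,e^{-is}ds=f(\omega)+O(T^{-1/3})\,d^{-1/2}.\tag{18}$$
Fix $(\omega_*,t)$. Replace $\omega$ by its translate with $|\operatorname{Im}(\omega-\omega_*)|\le\pi$; this changes neither the path nor $e^{-is}$. Put
$$\omega'=u_c(\omega)-u_c(\omega_*)-t.$$
Then $\operatorname{Re}\omega'\le-d-t$ and $|\operatorname{Im}\omega'|\le\pi+o(1)$. Moreover
$$C|\omega'|\ge d+t+|\omega-\omega_*|,\qquad C\,|\omega'+e^{is}-1-is|\ge|\omega'|+\rho(s).$$
For the second inequality, use the real part when $|s|\le3\pi/2$ and the imaginary part otherwise, together with the triangle inequality.

The points $u(s)-u_c(\omega_*)-t$ and $\omega'+e^{is}-1-is$ both lie in the left half-plane. By (9), they differ by $O(T^{-1/3})\rho(s)$. By (13), the values of $\Psi$ at these points differ by $O(T^{-1/3})(|\omega'|+\rho(s))^{-5/2}$. The part of the integral (14) outside the central range is $O(1/T)$. Hence
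$$i\int_c\Psi\big(u(s)-u_c(\omega_*)-t\big)e^{-is}ds=K(\omega')+O(T^{-1/3})(1+|\omega'|^{-2}).$$

Since $\omega'=\omega-\omega_*-t+O(|\omega-\omega_*|/T)$, we may replace $K(\omega')$ by $K(\omega-\omega_*-t)$ within the same error. Finally,
$$\int(1+|\omega'|^{-2})\,|d\mathfrak n|\le C+C\int_0^\infty\frac{dt}{\sqrt t\,(d+t)}\le Cd^{-1/2}.$$
Integrating against $\mathfrak n$ and using (15) proves (18).

**Step 4: a series supported in $\Sigma$.** For each $\alpha\in\mathbb Z/k\mathbb Z$, we define coefficients $c^\alpha_{a,b}$ supported on exponents with $n\equiv\alpha\pmod k$.

* If $\sigma$ is rational, put $c^\alpha_{a,b}=\frac{pq}T\hat g(\lambda)$ on the corresponding progression of (A), and $0$ elsewhere.
* If $\sigma$ is irrational, fix a smooth function $\hat\beta$ with integral $1$, supported in the interior of $I$. Put $c^\alpha_{a,b}=\frac{pk}T\hat\beta(\theta)\hat g(\lambda)$ for all exponents with $n\equiv\alpha$.

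Define
$$S_{l_0}f=\Delta=\frac1k\sum_\alpha e^{i\pi l_0\alpha/k}\sum_{a,b}c^\alpha_{a,b}M_{a,b}.$$
Only monomials with $\lambda\ge3/2$ occur, and boundedly many for each $b$. So (16) gives $\|\Delta\|_{r-\delta}\le C\delta^{-2}$.

Poisson summation, in one variable in the rational case and in two variables in the irrational case, gives
$$\sum_{a,b}c^\alpha_{a,b}\,e^{\theta\xi+\lambda u}=\sum_{j,j'\in\mathbb Z}\epsilon_{j,j'}\,\beta_j(\xi)\,g\big(u+2\pi iT(j+j'/p')\big),\tag{19}$$
where $|\epsilon_{j,j'}|=1$ and $\epsilon_{0,0}=1$. The remaining data are as follows.

* In the rational case, $p'=pq$, $\beta_0(\xi)=e^{\theta\xi}$, and the other $\beta_j$ vanish.
* In the irrational case, $p'=p$ and $\beta_j(\xi)=\int\hat\beta(\theta)e^{\theta(\xi+2\pi ij/k)}d\theta$.

In both cases $\beta_0(0)=1$ and $\sum_j\sup_{|\xi|\le1}|\beta_j|<\infty$. Among the non-zero terms of (19), only the one with $j=j'=0$ has zero shift.

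We now estimate (11) in an even chart $l$. Outside the central part, $\operatorname{Re}u\le r-1$. By (6), this part contributes $O(e^{-T^{1/3}/C})$.

On the central part, $\xi=O(T^{-1/3})$, and we insert (5) and (19). For each $j$, the shifts are spaced $2\pi T/p'$ apart. By (17), the sum over $j'$ of the integrals of $|g|$ is at most $Cd^{-1/2}$, uniformly in $j$. For fixed $j$, it is $o(1)d^{-1/2}$ once the term $j=j'=0$ is removed. Dominated convergence in $j$ therefore gives
$$P_l\Delta(\omega)=\Big(\frac1k\sum_\alpha e^{i\pi(l_0-l)\alpha/k}\Big)\,i\int_cg(u(s))\,e^{-is}ds+o(1)\,d^{-1/2}.$$
The factor in parentheses equals $\delta_{l,l_0}$, so (18) completes the proof. ∎

## 4. Complements

The resonances in the Brjuno–Elizarov statement are zeros of the factors $1/\Gamma$ in Elizarov's derivative at the formal model [El]. Our linearization takes place at a vector field whose central manifold is not $\{y=0\}$, which explains why they play no role.

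Theorems 1 and 2 are proved over $\mathbb C$ and without parameters. We do not treat the part of the announcement that concerns resonant saddles. Nor do we obtain an explicit family meeting each divergent class only once, up to linear maps. Corollary 3 shows that the families (2) do not have this property.

## References

[Br] A. D. Bruno, *Analytic invariants of a differential equation*, Dokl. Akad. Nauk SSSR 273 (1983).

[Ec1] J. Écalle, *Les fonctions résurgentes III*, Publ. Math. Orsay, 1985.

[Ec2] J. Écalle, *Twisted resurgence monomials and canonical-spherical synthesis of local objects*, Contemp. Math. 373 (2005).

[El] P. M. Elizarov, *Tangents to moduli maps*, in Nonlinear Stokes Phenomena, Adv. Soviet Math. 14 (1993).

[HKM] M. Hukuhara, T. Kimura, T. Matuda, *Équations différentielles ordinaires du premier ordre dans le champ complexe*, Math. Soc. Japan, 1961.

[Ko] K. Kodaira, *A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds*, Ann. of Math. 75 (1962), 146–162.

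[Lo1] F. Loray, *Versal deformation of the analytic saddle-node*, Astérisque 297 (2004), 167–187; arXiv:math/0403079.

[Lo2] F. Loray, *A preparation theorem for codimension-one foliations*, Ann. of Math. 163 (2006), 709–722.

[MR] J. Martinet, J.-P. Ramis, *Problèmes de modules pour des équations différentielles non linéaires du premier ordre*, Publ. Math. IHÉS 55 (1982), 63–164.

[RT1] C. Rousseau, L. Teyssier, *Analytical moduli for unfoldings of saddle-node vector fields*, Moscow Math. J. 8 (2008).

[RT2] C. Rousseau, L. Teyssier, *Analytic normal forms and inverse problems for unfoldings of 2-dimensional saddle-nodes with analytic center manifold*, arXiv:1810.04890.

[ST] R. Schäfke, L. Teyssier, *Analytic normal forms for convergent saddle-node vector fields*, Ann. Inst. Fourier 65 (2015), 933–974.

[Te] L. Teyssier, *Analytic normal forms for planar resonant saddle vector fields*, arXiv:2212.04300.
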